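\documentclass{amsart}
\usepackage{amsthm,amssymb,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\G}{\mathcal{G}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\op}{\mathrm{op}}

\begin{document}

\title{Products of random double cosets of the diagonal torus}
\author{Claude}
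\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask how many adjustable diagonal matrices, or phase masks, must be interleaved with fixed independent Haar-random matrices in order to produce an element of $\SU(N)$. Counting parameters requires $N+1$, and numerical work in optics has led to the conjecture that $N+1$ is enough. For large $N$ we prove that, with high probability, $N+1$ masks produce all but an exponentially small fraction of the group, $N+2$ masks produce any one prescribed element, and $(1+o(1))N$ masks produce every element. The first two numbers are optimal, and so is the leading constant in the third.
\end{abstract}

\maketitle

\section{Introduction}

Let $\G=\SU(N)$ with $N\geq 2$, and let $\T\subseteq\G$ be the subgroup of diagonal matrices. Given $F_1,F_2,\ldots\in\G$, set
\begin{equation*}
\X_L=\T F_1\T F_2\cdots F_{L-1}\T .
\end{equation*}
We call the fixed matrices $F_i$ \emph{mixers} and the $L$ diagonal factors \emph{masks}. This paper is about the following problem.

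\begin{problem}\label{prob:main}
Choose the mixers independently from Haar measure. How large must $L$ be for $\X_L$ to contain most of $\G$, a prescribed element of $\G$, or all of $\G$?
\end{problem}

Since $\dim\G=(N+1)\dim\T$, one needs $L\geq N+1$. For large $N$ we answer the first two questions exactly and the third to leading order. Write $|A|$ for the Haar probability measure of $A$.

\begin{theorem}\label{thm:main-1}
There is $c>0$ such that the following hold for all large $N$.
\begin{enumerate}[(a)]
\item $\EE|\X_{N+1}|\geq 1-e^{-cN}$, whereas $|\X_N|=0$.
\item Every fixed $U\in\G$ satisfies $\PP(U\in\X_{N+2})\geq 1-e^{-cN}$, whereas almost surely $\X_{N+1}$ does not contain the identity.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:main-2}
Fix $\varepsilon>0$ and let $L=\lceil(1+\varepsilon)N\rceil$. Then $\PP(\X_L=\G)\to1$ as $N\to\infty$.
\end{theorem}

Both theorems concern exact factorizations. In Theorem~\ref{thm:main-2}, one choice of mixers serves for all targets at once.

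Problem~\ref{prob:main} comes from linear optics, where $\X_L$ is the set of transformations available to a programmable $N$-mode interferometer. The meshes of Reck et al.\ \cite{reck} and Clements et al.\ \cite{clements} reach every unitary, and the compact mesh of Bell and Walmsley \cite{bell-walmsley} can be read as a factorization with $N+2$ masks. These results need special sparse mixers built from exactly balanced beam splitters. When each mixer is the discrete Fourier transform, there are constructions with $6N+1$ masks \cite{lopez-pastor} and with $2N+5$ masks \cite{girouard-quesada}, both of which simulate such a mesh.

Saygin et al.\ \cite{saygin} proposed that no special structure is needed, and gave numerical evidence that $N+1$ masks suffice with randomly chosen mixers. See \cite{goldilocks} for related experiments and \cite{alvarez-barral} for a proposed universality criterion. That some finite $L$ works for generic mixers follows from the description of the subgroups containing $\T$ \cite{borevich}. Arguments of that kind do not determine $L$; a recent instance is \cite{junctions}. A computation of Jacobian rank shows only that $\X_L$ has interior. We know of no earlier proof for random mixers that $O(N)$ masks reach all of $\G$, or even most of it. Theorem~\ref{thm:main-1} shows that the $N+1$ conjecture is true for random targets when $N$ is large, and false as a statement about all targets.

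Pawlowski \cite{pawlowski} studies the related equation $\mathcal Kx\mathcal Ky\mathcal K=\G$, where $\mathcal K$ is the fixed subgroup of an involution $\theta$. He uses the Cartan double $g\theta(g)^{-1}$ to turn a product of double cosets into a product of conjugacy classes \cite[Lemma 3.5]{pawlowski}, and he finds obstructions by testing special targets. For $N\geq3$ no involution has fixed subgroup $\T$. Our argument has a similar step, dividing the product by a second product with the same mixers and other masks. The result is again a product of conjugacy classes. Averaging this identity reduces Theorem~\ref{thm:main-1} to a bound on weight multiplicities, and expanding it near the identity turns approximate factorizations into exact ones.

Section~\ref{sec:prelim} sets up the doubling identity and its two uses. Section~\ref{sec:necc} gives the lower bounds, and Section~\ref{sec:weights} the estimates on weight multiplicities. Theorems~\ref{thm:main-1} and~\ref{thm:main-2} are proved in Sections~\ref{sec:most} and~\ref{sec:all}. Section~\ref{sec:optics} returns to interferometers and lists what remains open.

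\section{Lie group preliminaries}\label{sec:prelim}

We use the following notation throughout:
\begin{itemize}
\item $\g$ and $\ft$ are the Lie algebras of $\G$ and $\T$, of dimensions $n=N^2-1$ and $r=N-1$. Thus $n=(N+1)r$.
\item $\|\cdot\|$ is the Frobenius norm, $\|\cdot\|_{\op}$ the operator norm, and $\|\cdot\|_p$ the norm of $L^p(\G)$.
\item $B_\rho=\{g\in\G:\|g-I\|_{\op}\leq\rho\}$, and $\phi_\rho=\mathbf 1_{B_\rho}/|B_\rho|$.
\item $(\pi_\lambda,V_\lambda)$ is the irreducible representation with highest weight $\lambda=(\lambda_1\geq\cdots\geq\lambda_N)$, normalized by $\sum_i\lambda_i=0$. Its dimension is $d_\lambda$.
\item $m_\lambda(\beta)$ is the multiplicity of the weight $\beta$ in $V_\lambda$, and $q_\lambda=m_\lambda(0)/d_\lambda$. We have $q_\lambda\neq0$ exactly when $\lambda\in\mathbb Z^N$.
\item $C,c$ are positive constants independent of $N$, which may change from line to line. An event is \emph{likely} if its probability tends to $1$ as $N\to\infty$.
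\end{itemize}
The exponential map is $1$-Lipschitz in operator norm and sends the ball of radius $2\pi$ in $\g$ onto $\G$. Taking a $\rho$-net of that ball gives
\begin{equation}\label{eq:ball}
\|\phi_\rho\|_2^2=|B_\rho|^{-1}\leq(14/\rho)^n\qquad(0<\rho\leq1).
\end{equation}

\subsection{Doubles}

\begin{definition}
A \emph{chain} of length $L$ is a map
\begin{equation*}
\Psi:\T^L\to\G,\qquad \Psi(\D)=F_1D_1F_2D_2\cdots F_LD_L,
\end{equation*}
where the $F_i$ are independent and Haar distributed. Its \emph{measure} $\nu$ is the image of Haar measure on $\T^L$. Its \emph{frames} at $\D$ are $g_i=F_1D_1\cdots D_{i-1}F_i$.
\end{definition}

The set $F_1^{-1}\im\Psi$ has the same distribution as $\X_L$. The symbols $\EE$ and $\PP$ refer to the mixers unless we say otherwise.

\begin{lemma}\label{lem:double}
For $\D\in\T^L$ and $t_1,\ldots,t_L\in\T$,
\begin{equation}\label{eq:double}
\Psi(t_1D_1,\ldots,t_LD_L)\,\Psi(\D)^{-1}=(g_1t_1g_1^{-1})\cdots(g_Lt_Lg_L^{-1}).
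\end{equation}
For fixed $\D$, the frames $g_i$ are independent and Haar distributed.
\end{lemma}

\begin{proof}
The right side telescopes, because $g_i^{-1}g_{i+1}=D_iF_{i+1}$ and $\Psi(\D)=g_LD_L$. Given $F_1,\ldots,F_{i-1}$, the frame $g_i$ is a fixed translate of $F_i$.
\end{proof}

For a finite positive measure $\mu$ on $\G$, put $\hat\mu(\lambda)=\int\pi_\lambda\,d\mu$. Since $\phi_\rho$ is a symmetric class function, $\hat\phi_\rho(\lambda)=\varphi_\lambda I$ with $-1\leq\varphi_\lambda\leq1$.

\begin{lemma}\label{lem:second-moment}
If $\nu$ is the measure of a chain of length $L$ and $\mu$ is fixed, then
\begin{equation*}
\EE\|\mu*\nu*\phi_\rho\|_2^2=\sum_\lambda d_\lambda\,\varphi_\lambda^2\,q_\lambda^L\,\|\hat\mu(\lambda)\|^2 .
\end{equation*}
In particular, $\EE\|\nu*\phi_\rho-1\|_2^2=\sum_{\lambda\neq0}d_\lambda^2\varphi_\lambda^2q_\lambda^L$.
\end{lemma}

\begin{proof}
The average of $\pi_\lambda(gtg^{-1})$ over $g\in\G$ and $t\in\T$ is scalar by Schur's lemma and has trace $m_\lambda(0)$, so it is $q_\lambda I$. Apply $\pi_\lambda$ to \eqref{eq:double} and average over all the variables. This gives $\EE[\hat\nu(\lambda)\hat\nu(\lambda)^*]=q_\lambda^LI$, and Plancherel's formula finishes the proof.
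\end{proof}

\begin{example}\label{ex:SU2}
For $N=2$ the sum without smoothing is $\sum_{j\geq1}(2j+1)^{2-L}$. At $L=N+1$ it diverges, but only logarithmically. Proposition~\ref{prop:flat} shows that for large $N$ the coefficient of the logarithm is extremely small.
\end{example}

\subsection{Products of exponentials}

We need an inverse function theorem for the right side of \eqref{eq:double} which loses only a logarithm in the number of factors.

\begin{lemma}\label{lem:local}
Let $\mathfrak s_1,\ldots,\mathfrak s_p$ be subspaces of $\g$, and let $S$ be the sum of the orthogonal projections onto them. Suppose the eigenvalues of $S$ lie in $[s,\Lambda]$, where $0<s\leq1\leq\Lambda$, and put $\ell=1+\lceil\log_2p\rceil$. If $Y\in\g$ and $\|Y\|\leq s/(24\Lambda\ell)$, then
\begin{equation*}
e^Y=e^{X_1}\cdots e^{X_p}\quad\text{for some }X_i\in\mathfrak s_i\text{ with }\sum_i\|X_i\|^2\leq4\|Y\|^2/s.
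\end{equation*}
\end{lemma}

\begin{proof}
Let $\Sigma:\bigoplus_i\mathfrak s_i\to\g$ be the sum map, so that $\Sigma\Sigma^*=S$. Take $\bX=(X_i)$ with $\|\bX\|\leq1/(12\Lambda\ell)$. For an interval $A$ of indices, let $\bX_A$ be the restriction of $\bX$, let $E_A=\prod_{i\in A}e^{X_i}$, and let $R_A=E_A-I-\sum_{i\in A}X_i$. We claim that if $A$ has at most $2^k$ elements, where $k<\ell$, then
\begin{equation*}
\|R_A\|\leq2\Lambda(k+1)\|\bX_A\|^2\qquad\text{and}\qquad\|E_A-I\|\leq2\sqrt\Lambda\,\|\bX_A\|.
\end{equation*}
The first bound implies the second, since $\|\sum_{i\in A}X_i\|\leq\sqrt\Lambda\|\bX_A\|$, and it is clear for $k=0$. If $A$ is split into halves $A'$ and $A''$, then
\begin{equation*}
R_A=R_{A'}+R_{A''}+(E_{A'}-I)(E_{A''}-I).
\end{equation*}
By induction the last term has norm at most $4\Lambda\|\bX_{A'}\|\|\bX_{A''}\|\leq2\Lambda\|\bX_A\|^2$. This proves the claim.

The full product $E(\bX)$ is therefore within $1/6$ of $I$. The trace of its principal logarithm lies in $2\pi i\mathbb Z$, so it vanishes by continuity. Using $\|\log E-(E-I)\|\leq\|E-I\|^2$, we get
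\begin{equation*}
\|\log E(\bX)-\Sigma\bX\|\leq6\Lambda\ell\|\bX\|^2 .
\end{equation*}
For $Z\in\g$ with $\|Z\|\leq2\|Y\|$, set $\bX(Z)=\Sigma^*S^{-1}Z$. Then $\Sigma\bX(Z)=Z$ and $\|\bX(Z)\|^2\leq4\|Y\|^2/s$, so the last estimate applies and its right side is at most $\|Y\|$. Hence $Z\mapsto Y+Z-\log E(\bX(Z))$ maps the ball of radius $2\|Y\|$ to itself. Brouwer's theorem gives a fixed point.
\end{proof}

\section{Necessary conditions for $\X_L=\G$}\label{sec:necc}

The second part of the next proposition tests the product at the identity, as in \cite[Proposition 3.2]{pawlowski}. At that target the two outer masks do the work of one.

\begin{proposition}\label{prop:necc}
We always have $|\X_N|=0$. Almost surely, $\X_{N+1}$ misses a neighborhood of the set of monomial matrices in $\G$.
\end{proposition}

\begin{proof}
The set $\X_N$ is a smooth image of $\T^N$, which has dimension $Nr<n$. Let $w$ be monomial, so that $w$ normalizes $\T$. If $w\in\X_{N+1}=\X_NF_N\T$, then
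\begin{equation*}
F_N^{-1}\in\T w^{-1}\X_N=w^{-1}\X_N .
\end{equation*}
This has probability zero because $F_N$ is independent of $\X_N$. There are finitely many cosets $w\T$, and $\X_{N+1}$ is closed.
\end{proof}

For $N=2$ the exceptional mixers are known: by \cite[Theorem 1.2]{pawlowski}, $\X_3=\G$ exactly when all entries of $F_1$ and $F_2$ have modulus $1/\sqrt2$.

\section{Zero weight spaces}\label{sec:weights}

Only $\lambda\in\mathbb Z^N$ contribute to Lemma~\ref{lem:second-moment}, and from now on we consider only these. Define $\sigma_\lambda\geq0$ by
\begin{equation}\label{eq:sigma}
N(N-1)\sigma_\lambda^2=\sum_i\lambda_i^2+\sum_{i<j}(\lambda_i-\lambda_j).
\end{equation}
The right side is the eigenvalue on $V_\lambda$ of the Casimir element $\sum_{i,j}E_{ij}E_{ji}$ of $\mathfrak{gl}_N$.

\subsection{An upper bound on $q_\lambda$}

We use two facts about weight multiplicities. The first is classical: if $\beta,\beta'\in\mathbb Z^N$ have sum zero and $\beta$ majorizes $\beta'$, then $m_\lambda(\beta')\geq m_\lambda(\beta)$. The second is due to Huh, Matherne, M\'esz\'aros and St.~Dizier.

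\begin{theorem}[\cite{HMMS}, Theorem 2]\label{thm:HMMS}
For every weight $\beta$ and root $\alpha$, we have $m_\lambda(\beta)^2\geq m_\lambda(\beta+\alpha)\,m_\lambda(\beta-\alpha)$.
\end{theorem}

\begin{proposition}\label{prop:q}
There are absolute constants $c,C$ such that for $\lambda\neq0$,
\begin{equation*}
q_\lambda\leq\exp\bigl(-cN\min(\sigma_\lambda^2,1)\bigr)\qquad\text{and}\qquad q_\lambda\leq(C/\sigma_\lambda)^r .
\end{equation*}
\end{proposition}

\begin{proof}
Let $h=\lfloor N/2\rfloor$, and consider the block-diagonal subgroup $\SU(2)^h$ with positive roots $\alpha_1,\ldots,\alpha_h$. Decompose $V_\lambda$ into irreducibles for $\T\cdot\SU(2)^h$. Their weight spaces are one-dimensional, so exactly $m_\lambda(0)$ summands contain the weight $0$. Choose one of these uniformly at random, and let $J_1,\ldots,J_h\in\mathbb Z_{\geq0}$ be its spins. In this proof, $\PP$ and $\EE$ refer to this choice. A summand containing an integer combination of the $\alpha_a$ also contains $0$, so
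\begin{equation}\label{eq:spins}
m_\lambda\Bigl(\sum_ak_a\alpha_a\Bigr)=m_\lambda(0)\,\PP(J_a\geq|k_a|\text{ for all }a)\qquad(k_a\in\mathbb Z).
\end{equation}
Thus $u_k=\PP(J_a\geq k)$ does not depend on $a$, by Weyl symmetry. It is log-concave in $k\geq0$ by Theorem~\ref{thm:HMMS}.

On a zero weight vector of spin $J$ for the corresponding $\SU(2)$, the operator $E_{ij}E_{ji}+E_{ji}E_{ij}$ acts by $2J(J+1)$. Taking the trace of the Casimir element on the zero weight space and using Weyl symmetry gives
\begin{equation*}
\sigma_\lambda^2=\EE[J_1(J_1+1)]=\sum_{k\geq1}2ku_k .
\end{equation*}
Let $t\geq1$ be least with $u_t\leq\frac12$. Since $u_0=1$, log-concavity gives $u_{it}\leq u_t^i$. Hence
\begin{equation*}
\sigma_\lambda^2\leq2t^2\sum_{i\geq0}(i+1)2^{-i}=8t^2 .
\end{equation*}
If $t=1$ it also gives $\sigma_\lambda^2\leq\sum_k2ku_1^k\leq8u_1$. So in all cases $u_1\geq\min(\frac12,\sigma_\lambda^2/8)$. Summing \eqref{eq:spins} over all $(k_a)$ and applying Jensen's inequality,
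\begin{equation*}
q_\lambda^{-1}\geq\EE\prod_a(2J_a+1)\geq3^{hu_1}.
\end{equation*}
This is the first bound.

For the second, put $k=t-1$. The random set $\{a:J_a\geq k\}$ has expected size at least $h/2$, so it has size at least $h/4$ with probability at least $1/3$. It therefore equals some fixed set $A$ of size at least $h/4\geq N/12$ with probability at least $2^{-h}/3\geq6^{-r}$. By \eqref{eq:spins}, the weight $\beta=k\sum_{a\in A}\alpha_a$ satisfies $m_\lambda(\beta)\geq6^{-r}m_\lambda(0)$.

The $i$ largest coordinates of $\beta$ sum to $k\min(i,\#A,N-i)\geq\frac k6\min(i,N-i)$. So $\beta$ majorizes every vector with sum zero and coordinates in $[-k/6,k/6]$. These include the vectors $(y_i-y_{i-1})_{i=1}^N$, where $y_0=y_N=0$ and the other $y_i$ are integers in $[0,k/6]$. There are at least $(t/6)^r\geq(\sigma_\lambda/18)^r$ such vectors, each of multiplicity at least $m_\lambda(\beta)$. Thus $d_\lambda\geq(\sigma_\lambda/108)^rm_\lambda(0)$.
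\end{proof}

\begin{corollary}\label{cor:density}
Let $X\in\g$ have $\|X\|=1$, and let $g$ be Haar distributed. The diagonal part of $\Ad_g^{-1}X$ has density at most $(CN)^r$ with respect to Lebesgue measure on $\ft$.
\end{corollary}

\begin{proof}
The bound is preserved by weak limits, so we may assume $X=i\operatorname{diag}(\lambda)/\|\lambda\|$ with $\lambda\in\mathbb Z^N$. By Heckman's theorem \cite{heckman}, the distribution in question is the weak limit as $k\to\infty$ of the normalized weight distribution of $V_{k\lambda}$, scaled by $1/(k\|\lambda\|)$. The latter is supported on a lattice of covolume $\sqrt N(k\|\lambda\|)^{-r}$. Its atoms have mass at most $q_{k\lambda}\leq(CN/(k\|\lambda\|))^r$, because $\sigma_{k\lambda}\geq k\|\lambda\|/N$.
\end{proof}

\subsection{Summing over representations}

\begin{lemma}\label{lem:count}
Let $W(s)=\sum_{\sigma_\lambda\leq s}d_\lambda^2$. Then
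\begin{equation*}
W(s)\leq N^{4Ns^2}\qquad\text{and}\qquad W(s)\leq C^n(1+s/\sqrt N)^n .
\end{equation*}
Moreover, $N\sigma_\lambda^2\geq1$ for $\lambda\neq0$.
\end{lemma}

\begin{proof}
Let $k=\frac12\sum_i|\lambda_i|$. Since $\sum_j|\lambda_i-\lambda_j|\geq N|\lambda_i|$, equation \eqref{eq:sigma} gives $k\leq N\sigma_\lambda^2$. This proves the last claim. Also, $V_\lambda$ occurs in $\operatorname{End}(\mathbb C^N)^{\otimes k'}$ for all $k'\geq k$. So $\sum_{\sigma_\lambda\leq s}d_\lambda\leq N^{2Ns^2}$, which gives the first bound.

For the second, put $l_i=\lambda_i+\frac{N+1}2-i$. By \eqref{eq:sigma}, the mean of $(l_i-l_j)^2$ over $i<j$ is $2N\sigma_\lambda^2+N(N+1)/6$. Weyl's formula says $d_\lambda=\prod_{i<j}(l_i-l_j)/\prod_{j<N}j!$, and the denominator is at least $(cN)^{Nr/2}$. The AM--GM inequality now gives $d_\lambda^2\leq(C(1+\sigma_\lambda/\sqrt N))^{Nr}$. Finally, $|\lambda_i|\leq N\sigma_\lambda$, so the number of terms in $W(s)$ is at most $(2Ns+1)^r\leq C^n(1+s/\sqrt N)^r$.
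\end{proof}

\begin{proposition}\label{prop:flat}
Fix $\alpha>0$. There is $c>0$ such that the following hold for large $N$. Let $\nu$ be the measure of a chain of length $L$, where $\alpha N\leq L\leq N+1$, and let $0<\rho\leq1$.
\begin{enumerate}[(a)]
\item $\EE\|\nu*\phi_\rho-1\|_2^2\leq e^{-cN}+C^n\log(2/\rho)\,N^{-rL/2}\rho^{rL-n}$.
\item For each fixed finite positive measure $\mu$,
\begin{equation*}
\EE\|\mu*\nu*\phi_\rho\|_2^2\leq2\mu(\G)^2+N^{-\alpha N^2/3}\|\mu*\phi_\rho\|_2^2 .
\end{equation*}
\end{enumerate}
\end{proposition}

\begin{proof}
Use Proposition~\ref{prop:q} and Lemma~\ref{lem:count} to bound the sum of $d_\lambda^2q_\lambda^L$ over $\sigma_\lambda$ in each of the ranges $(0,1]$, $(1,N^{1/4}]$ and $(N^{1/4},\sqrt N]$. In the first range, group the terms by $k=\lfloor N\sigma_\lambda^2\rfloor$. The three sums are at most
\begin{equation*}
\sum_{k\geq1}N^{4(k+1)}e^{-ckL},\qquad N^{4N^{3/2}}e^{-cNL},\qquad C^n(CN^{-1/4})^{rL}.
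\end{equation*}
Hence
\begin{equation}\label{eq:low}
\sum_{0<\sigma_\lambda\leq\sqrt N}d_\lambda^2q_\lambda^L\leq e^{-cN}.
\end{equation}
Part (b) follows from Lemma~\ref{lem:second-moment}. For $\sigma_\lambda\leq\sqrt N$ use \eqref{eq:low} and $\|\hat\mu(\lambda)\|^2\leq d_\lambda\mu(\G)^2$. For the other terms use $q_\lambda^L\leq(C/\sqrt N)^{rL}\leq N^{-\alpha N^2/3}$.

For (a), put $s=\sqrt N/\rho$ and $Q=N^{-n/2}s^{n-rL}=N^{-rL/2}\rho^{rL-n}$. Cover $(\sqrt N,s]$ by at most $\log_2(2/\rho)$ intervals $(u/2,u]$ with $\sqrt N\leq u\leq s$. Since $rL\leq n$, each contributes at most
\begin{equation*}
(Cu/\sqrt N)^n(C/u)^{rL}\leq C^nQ .
\end{equation*}
By \eqref{eq:ball}, the terms with $\sigma_\lambda>s$ contribute at most
\begin{equation*}
(C/s)^{rL}\sum_\lambda d_\lambda^2\varphi_\lambda^2\leq(C/s)^{rL}(14/\rho)^n\leq C^nQ.\qedhere
\end{equation*}
\end{proof}

Comparing powers of $N$ in part (a) gives the following.

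\begin{corollary}\label{cor:flat}
Suppose $L/N\to\alpha\in(0,1)$ and $\rho=N^{-\kappa}$, where $0<\kappa(1-\alpha)<\alpha/2$. Then $\EE\|\nu*\phi_\rho-1\|_2^2\to0$.
\end{corollary}

\section{The case $L=N+1$}\label{sec:most}

When $L=N+1$, the power of $\rho$ in Proposition~\ref{prop:flat}(a) disappears. We can then take $\rho$ so small that thickening $\im\Psi$ by $\rho$ hardly changes its measure.

\begin{lemma}\label{lem:tube}
Let $A$ be the image of a chain of length $N+1$, and let $\rho=e^{-N^3}$. For large $N$ and any values of the mixers, $|AB_\rho|\leq|A|+e^{-N}$.
\end{lemma}

\begin{proof}
Let $e_1,\ldots,e_n$ be the basis of $\g$ consisting of $E_{jk}-E_{kj}$ and $i(E_{jk}+E_{kj})$ for $j<k$, and $i(E_{jj}-E_{NN})$ for $j<N$. Each $e_j$ generates a circle $C_j=\{e^{te_j}\}$ of period $2\pi$, whose matrix entries are affine in $\cos t$ and $\sin t$. The sum of the projections onto the lines $\mathbb Re_j$ has eigenvalues in $\{\frac12,1,\frac N2\}$. Every element of $B_\rho$ is $e^Y$ with $Y\in\g$ and $\|Y\|\leq2\sqrt N\rho$. So Lemma~\ref{lem:local} gives
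\begin{equation*}
B_\rho\subseteq I_1\cdots I_n,\qquad\text{where }I_j=\{e^{te_j}:|t|\leq\tau\}\text{ and }\tau=4\sqrt N\rho .
\end{equation*}

Put $A_j=AI_1\cdots I_j$. For any $g\in\G$, the set $A_{j-1}\cap gC_j$ is a continuous image of a real algebraic set defined by equations of degree $O(N^2)$ in $O(N^2)$ variables. The variables are the cosines and sines of all the angles, together with a variable $y$ for each arc, subject to $\cos t-\cos\tau=y^2$. By Milnor's theorem \cite{milnor}, a real algebraic set in $\mathbb R^v$ defined in degree at most $k$ has at most $k(2k-1)^{v-1}$ components. So $A_{j-1}\cap gC_j$ has $e^{O(N^2\log N)}$ components.

Multiplying by $I_j$ lengthens each component by at most $2\tau$. Integrating over the cosets $gC_j$ gives $|A_j|\leq|A_{j-1}|+\tau e^{O(N^2\log N)}$. Now sum over $j$.
\end{proof}

\begin{theorem*}[Theorem~\ref{thm:main-1}, upper bounds]
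For large $N$, we have $\EE|\X_{N+1}|\geq1-e^{-cN}$, and $\PP(U\in\X_{N+2})\geq1-e^{-cN}$ for every $U\in\G$.
\end{theorem*}

\begin{proof}
Take $A$ and $\rho$ as in Lemma~\ref{lem:tube}, and let $\nu$ be the measure of the chain. The function $\nu*\phi_\rho$ vanishes outside $AB_\rho$. By Proposition~\ref{prop:flat}(a),
\begin{equation*}
\EE(1-|AB_\rho|)\leq\EE\|\nu*\phi_\rho-1\|_2^2\leq e^{-cN}+C^nN^3N^{-n/2}.
\end{equation*}
Lemma~\ref{lem:tube} gives the first claim after decreasing $c$. For the second, $UF_{N+1}^{-1}$ is Haar distributed and independent of $\X_{N+1}$. It lies in $\X_{N+1}$ with probability $\EE|\X_{N+1}|$, and in that case $U\in\X_{N+2}$.
\end{proof}

Together with Proposition~\ref{prop:necc}, this proves Theorem~\ref{thm:main-1}.

\section{The case $L=(1+\varepsilon)N$}\label{sec:all}

Two sets of measure greater than $1/2$ have product $\G$, so Theorem~\ref{thm:main-1} already shows that $2N+1$ masks are likely to suffice. To remove the factor $2$, we use two chains $\Psi,\Psi'$ of length a little over $N/2$ and solve $\Psi(\D)=U\Psi'(\D')$. Their images have measure zero, but by Corollary~\ref{cor:flat} they come close to most points of $\G$. This gives approximate solutions for every $U$. The main task is to find, for every $U$, an approximate solution to which Lemma~\ref{lem:local} applies. The use of Cauchy--Schwarz to pass from $L^2$ bounds to all targets is familiar from quasirandom groups \cite{gowers}.

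Fix $0<\delta<1/6$ and set
\begin{gather*}
a=2\lceil\delta N/2\rceil,\qquad b=\lceil(\tfrac12+\delta)N\rceil,\qquad M=2a+b,\\
\gamma=\delta/10,\qquad\eta=N^{-\gamma},\qquad\rho=N^{-1/2-3\gamma},\qquad\Lambda=\log N .
\end{gather*}
We take $N$ large in terms of $\delta$.

\subsection{Good chains}

Let $\Psi$ be a chain of length $M$, divided into three blocks of lengths $a,b,a$. Let $P_i$ be the orthogonal projection of $\g$ onto $\ft_i=\Ad_{g_i}\ft$, and set
\begin{equation*}
S(\D)=\sum_{i=a+1}^{a+b}P_i .
\end{equation*}
This operator does not involve the third block. For a unit vector $X\in\g$, define
\begin{equation*}
\Theta=\{\D\in\T^M:\|S(\D)\|_{\op}\leq\Lambda\},\qquad
\Theta_X=\{\D\in\Theta:\|S(\D)^{1/2}X\|\leq\eta\}.
\end{equation*}
Restrict Haar measure to $\Theta$ and to $\Theta_X$, push forward by $\Psi$, and convolve with $\phi_\rho$. Call the resulting functions $f$ and $f_X$. Write $dX$ for the uniform probability measure on the unit sphere of $\g$.

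\begin{definition}\label{def:good}
The chain $\Psi$ is \emph{good} if
\begin{equation*}
\|f-1\|_1\leq\tfrac1{10}\qquad\text{and}\qquad\int\|f_X\|_2^2\,dX\leq N^{-\gamma(1+\delta)N^2}.
\end{equation*}
\end{definition}

The first block is used to bound $|\Theta_X|$ uniformly in $X$. The third converts this into a bound on $\|f_X\|_2$.

\begin{lemma}\label{lem:uniform}
It is likely that $|\Theta_X|\leq(C\eta)^{rb}$ for all unit vectors $X\in\g$.
\end{lemma}

\begin{proof}
Let $y=F_1D_1\cdots F_aD_a$, and let $\nu_0$ be its distribution as the masks vary. Then $S(\D)=\Ad_yS_0\Ad_y^{-1}$, where $S_0$ is the corresponding operator for the middle block viewed as a chain by itself.

Corollary~\ref{cor:flat} applies to each half of the first block, with $\alpha=\delta/2$ and $\kappa=2\gamma$. So it is likely that the measures of both halves, convolved with $\phi_{\eta^2}$, have $L^2$ norm at most $\sqrt2$. Since $\phi_{\eta^2}$ is a class function, Cauchy--Schwarz then gives
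\begin{equation}\label{eq:sup}
\|\nu_0*\phi_{\eta^2}*\phi_{\eta^2}\|_\infty\leq2 .
\end{equation}

Choose an $\eta^2$-net $\Xi$ in the unit sphere of $\ft$ with at most $(3/\eta^2)^r$ elements. For $Y\in\Xi$, let $p(Y)$ be the measure of the subset of $\G\times\T^b$ on which
\begin{equation*}
\|S_0^{1/2}\Ad_g^{-1}Y\|\leq2\eta .
\end{equation*}
Here $g\in\G$, and $\T^b$ holds the masks of the middle block. Fix a point of $\G\times\T^b$ and let the mixers vary. By Lemma~\ref{lem:double}, the left side is the norm of a vector in $\ft^b$ whose $b$ components are independent and distributed as in Corollary~\ref{cor:density}. This vector has density at most $(CN)^{rb}$. The ball of radius $2\eta$ in $\ft^b$ has volume at most $(C\eta/\sqrt{rb})^{rb}$, and $\sqrt{rb}\geq N/2$. So $\EE p(Y)\leq(C\eta)^{rb}$. As $\#\Xi=e^{O(N\log N)}$, Markov's inequality shows that, with a larger $C$, it is likely that
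\begin{equation}\label{eq:net}
p(Y)\leq(C\eta)^{rb}\qquad\text{for all }Y\in\Xi .
\end{equation}

Assume \eqref{eq:sup} and \eqref{eq:net}. Given $X$, choose $Y\in\Xi$ and $k\in\G$ with $\|X-\Ad_kY\|\leq\eta^2$. If $\D\in\Theta_X$ and $u\in B_{2\eta^2}$, then
\begin{equation*}
\|S_0^{1/2}\Ad_{yu}^{-1}\Ad_kY\|\leq\eta+5\eta^2\sqrt\Lambda\leq2\eta .
\end{equation*}
Let $\D$ be uniform in $\T^M$, and let $u$ be independent of it with density $\phi_{\eta^2}*\phi_{\eta^2}$. By \eqref{eq:sup}, $k^{-1}yu$ has density at most $2$. It is also independent of the middle masks. Hence $|\Theta_X|\leq2p(Y)$.
\end{proof}

\begin{lemma}\label{lem:good}
It is likely that $\Psi$ is good.
\end{lemma}

\begin{proof}
We use the matrix Chernoff inequality \cite[Theorem 1.1]{tropp} in the following form. If $S$ is a sum of independent orthogonal projections on an $n$-dimensional space, $\|\EE S\|_{\op}\leq1$, and $\Lambda\geq1$, then $\PP(\|S\|_{\op}\geq\Lambda)\leq n(e/\Lambda)^\Lambda$. For fixed $\D$ the $P_i$ are independent, and $\EE P_i=I/(N+1)$ by Schur's lemma. It follows that $\EE(1-|\Theta|)\to0$.

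Let $\nu$ be the measure of $\Psi$, and let $\nu_1$ be that of its first two blocks. Corollary~\ref{cor:flat} applies to both with $\kappa=\frac12+3\gamma$, because in both cases
\begin{equation*}
\kappa(1-\alpha)\leq(\tfrac12+3\gamma)(\tfrac12-2\delta)<\tfrac14<\alpha/2 .
\end{equation*}
Since $\|f-1\|_1\leq\|\nu*\phi_\rho-1\|_2+(1-|\Theta|)$, the first condition of Definition~\ref{def:good} is likely.

It is also likely that $\|\nu_1*\phi_\rho\|_2^2\leq2$. Fix the mixers of the first two blocks so that this bound and the conclusion of Lemma~\ref{lem:uniform} hold. We can write $f_X=\mu_X*\nu_2*\phi_\rho$, where $\nu_2$ is the measure of the third block and $\mu_X\leq\nu_1$ is a fixed positive measure of mass $|\Theta_X|$. Averaging over the mixers of the third block, Proposition~\ref{prop:flat}(b) gives
\begin{equation*}
\EE\int\|f_X\|_2^2\,dX\leq2(C\eta)^{2rb}+2N^{-\delta N^2/3}\leq N^{-(\gamma(1+2\delta)-o(1))N^2}.
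\end{equation*}
By Markov's inequality, the second condition is likely too.
\end{proof}

\subsection{Exact factorization}

\begin{lemma}\label{lem:two-good}
For large $N$, if $\Psi$ and $\Psi'$ are good, then $(\im\Psi)(\im\Psi')^{-1}=\G$.
\end{lemma}

\begin{proof}
Use primes for the objects attached to $\Psi'$. Fix any $U\in\G$, and give $(\D,\D')\in\Theta\times\Theta'$ the weight
\begin{equation*}
w(\D,\D')=\int_\G\phi_\rho\bigl(\Psi(\D)^{-1}g\bigr)\,\phi_\rho\bigl(\Psi'(\D')^{-1}U^{-1}g\bigr)\,dg .
\end{equation*}
The integral of $w$ over $\Theta\times\Theta'$ is $\int f(g)f'(U^{-1}g)\,dg$. Each of $f,f'$ is at least $1/2$ on a set of measure at least $4/5$. So the total weight is at least $3/20$.

Put $\widetilde S=S(\D)+\Ad_US'(\D')\Ad_U^{-1}$. Call the pair \emph{degenerate} if $\widetilde S$ has an eigenvalue below $\eta^2/4$. In that case, every unit vector $X$ within $\eta/(2\sqrt\Lambda)$ of a corresponding unit eigenvector satisfies
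\begin{equation*}
\D\in\Theta_X\qquad\text{and}\qquad\D'\in\Theta'_{\Ad_U^{-1}X}.
\end{equation*}
These $X$ form a spherical cap of measure at least
\begin{equation*}
\omega=\bigl(\eta/(6\sqrt\Lambda)\bigr)^n=N^{-(\gamma+o(1))N^2}.
\end{equation*}
So the degenerate pairs have total weight at most
\begin{align*}
&\omega^{-1}\int\!\!\int_\G f_X(g)\,f'_{\Ad_U^{-1}X}(U^{-1}g)\,dg\,dX\\
&\qquad\leq\omega^{-1}\Bigl(\int\|f_X\|_2^2\,dX\Bigr)^{1/2}\Bigl(\int\|f'_X\|_2^2\,dX\Bigr)^{1/2}\leq N^{-(\gamma\delta-o(1))N^2}.
\end{align*}
This bound does not depend on $U$, and it is below $3/20$ for large $N$. Hence some nondegenerate pair $(\D,\D')\in\Theta\times\Theta'$ has positive weight.

For this pair, $V=U\Psi'(\D')\Psi(\D)^{-1}$ lies in $B_{2\rho}$, so $\|V-I\|\leq2N^{-3\gamma}$. Removing the scalar part of $\log V$, write $V=\zeta e^Y$ with $\zeta$ central in $\G$, $Y\in\g$, and $\|Y\|\leq4N^{-3\gamma}$. Apply Lemma~\ref{lem:local} to the subspaces
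\begin{equation*}
\Ad_U\ft'_{a+b},\ \ldots,\ \Ad_U\ft'_{a+1},\ \ft_{a+1},\ \ldots,\ \ft_{a+b}.
\end{equation*}
Their projections sum to $\widetilde S$, whose eigenvalues lie in $[\eta^2/4,2\Lambda]$. The lemma therefore requires only $\|Y\|\leq cN^{-2\gamma}/\log^2N$, which holds. We obtain $e^Y=U(E')^{-1}U^{-1}E$, where
\begin{equation*}
E\in\exp(\ft_{a+1})\cdots\exp(\ft_{a+b}),\qquad E'\in\exp(\ft'_{a+1})\cdots\exp(\ft'_{a+b}).
\end{equation*}
Rearranging gives
\begin{equation*}
U=\bigl(\zeta E\Psi(\D)\bigr)\bigl(E'\Psi'(\D')\bigr)^{-1}.
\end{equation*}
By \eqref{eq:double}, $E\Psi(\D)\in\im\Psi$ and $E'\Psi'(\D')\in\im\Psi'$. The central element $\zeta$ can be absorbed into a mask.
\end{proof}

\begin{theorem*}[Theorem~\ref{thm:main-2}]
For fixed $\varepsilon>0$ and $L=\lceil(1+\varepsilon)N\rceil$, it is likely that $\X_L=\G$.
\end{theorem*}

\begin{proof}
Take $\delta<\min(\varepsilon,1)/6$ and two independent chains $\Psi,\Psi'$ of length $M$. In the product $(\im\Psi)(\im\Psi')^{-1}$ the two middle masks merge. Hence $F_1^{-1}(\im\Psi)(\im\Psi')^{-1}F_1'$ has the distribution of $\X_{2M-1}$. By Lemmas~\ref{lem:good} and~\ref{lem:two-good}, it is likely to equal $\G$. Finally, $2M-1=(1+6\delta)N+O(1)\leq L$, and $\X_j=\G$ implies $\X_{j+1}=\G$.
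\end{proof}

\section{Applications to programmable interferometers}\label{sec:optics}

In an optical device, the mixers lie in $\operatorname{U}(N)$ and a mask is a layer of $N$ tunable phase shifters. Scalars can be moved into any mask, so our theorems hold unchanged with $\operatorname{U}(N)$ in place of $\G$.

\begin{corollary}
Build an $N$-mode interferometer from independent Haar-random mixers. There is $c>0$ such that each of the following is likely.
\begin{enumerate}[(a)]
\item With $N+1$ masks, it implements a set of unitaries of measure at least $1-e^{-cN}$, but no permutation of the modes.
\item With $N+2$ masks, it implements every member of a list of at most $e^{cN}$ unitaries fixed in advance.
\item With $(1+o(1))N$ masks, it implements every unitary.
\end{enumerate}
\end{corollary}

\begin{proof}
Halve the constant in Theorem~\ref{thm:main-1}. Then (a) follows from Markov's inequality and Proposition~\ref{prop:necc}, and (b) follows from a union bound. For (c), let $\varepsilon$ tend to $0$ slowly enough in Theorem~\ref{thm:main-2}.
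\end{proof}

Part (a) shows that tests on Haar-random targets cannot certify universality. A large device with $N+1$ masks can pass them while being unable to act as a switch.

Our results leave three questions open. We do not know whether $\X_{N+2}=\G$ is likely; this would make Theorem~\ref{thm:main-2} exact. We give no efficient algorithm for finding the masks. Finally, Lemma~\ref{lem:double} uses the independence of the mixers, so the theorems do not cover a single repeated mixer such as the Fourier transform.

\end{document}
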